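# An elementary proof of the area bound for genus zero free boundary minimal surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** McGrath and Zou proved that a nonflat embedded genus zero free boundary minimal surface in the unit 3-ball has smaller area than its radial projection. We give a short, self-contained proof. The substantial input to the known proof is the two-piece property. We derive it by applying the second derivative test to a quadratic form on $\mathbb R^3\times\mathbb R^3$. We also give a short proof, with a rate, of their theorem that surfaces saturating the inequality converge to the sphere.

## 1. Introduction

Throughout, $\Sigma$ is a compact smooth embedded minimal surface in the closed unit ball $\mathbb B^3$ that meets $\mathbb S^2$ orthogonally along $\partial\Sigma=\Sigma\cap\mathbb S^2$. Thus the outward conormal at $x\in\partial\Sigma$ is $x$. We write $\Sigma^\circ=\Sigma\setminus\partial\Sigma$ and $\Pi(x)=x/|x|$.

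**Theorem A** (McGrath–Zou [MZ]). *Suppose $\Sigma$ has genus zero and at least two boundary components. Then $0\notin\Sigma$, and $\Omega=\Pi(\Sigma)$ satisfies $|\Sigma|<|\Omega|$. In particular, $|\Sigma|<4\pi$.*

**Theorem B.** *Let $\Sigma$ be as in Theorem A, let $\nu$ be its unit normal pointing away from the origin, and let $\delta=|\Omega|-|\Sigma|$. There is an absolute constant $C$ such that*
$$4\pi-|\Sigma|\le C\delta$$
*and, for every $1$-Lipschitz function $\Phi:\mathbb B^3\times\mathbb S^2\to[-1,1]$,*
$$\left|\int_\Sigma\Phi(x,\nu)-\int_{\mathbb S^2}\Phi(\omega,\omega)\right|\le C\delta^{1/4}.$$
*In particular, any sequence of such surfaces with $\delta\to0$ converges to $\mathbb S^2$ as varifolds and as currents.*

The last sentence is the second main theorem of [MZ].

### Previous work

The proof of Theorem A in [MZ] has three parts.

1. **The two-piece property:** a plane through the origin cuts $\Sigma$ into two connected pieces. Lima and Menezes [LM] proved this following Ros [R]. They solve a partially free Plateau problem for currents and prove regularity at the corners.
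2. **The radial graph property** of Fraser–Schoen [FS, Proposition 8.1] and Kusner–McGrath [KM, Corollary 4.2]. The argument in [MZ] uses one nodal argument for transversality, another for convexity of the boundary curves, and a covering argument.
3. **The area comparison**, by a calibration or by integrating the equation of a radial graph.

Naff and Zhu [NZ1, NZ2] later found a route to part 1 without minimizing currents. It uses a conformal change to a hyperbolic metric and comparison geometry for a Bakry–Émery Ricci tensor. A rotation argument based on a tangency principle for hypersurfaces with boundary is proposed in [P].

Chodosh and Gianocca [CG] recently proved that the first Steklov eigenvalue of $\Sigma$ is $1$ in genus zero. As noted in [MZ], this implies $|\Sigma|<4\pi$. Their proof, however, takes the radial graph property as input.

### What is new

The main simplification is Lemmas 1 and 2, which prove the connectedness in part 1 by calculus and a dimension count. They need no Plateau problem, stability inequality, comparison geometry, strong maximum principle or boundary point lemma. They also treat tangent planes directly, which is the case needed here. In part 2 we dispense with boundary convexity and the covering argument. Part 3 becomes one use of the divergence theorem.

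The proof of Theorem B in [MZ] uses curvature estimates for stable surfaces, smooth compactness, compactness of integral currents and the constancy theorem. We replace these by two test functions, the isoperimetric inequality on $\mathbb S^2$ and a volume estimate. To my knowledge, Lemma 1 and the two estimates in Theorem B are new.

Several ideas are borrowed. Minimizing over pairs of points goes back to Frankel [F]; see also Brendle [B]. The ratio $R$ in Lemma 2 is a function of the hyperbolic distance used in [NZ1]. Lemma 3 is the standard nodal argument of [R, FS]. Identity (3) below is the classical monotonicity formula, and is equivalent to the tilt-excess identity of [MZ].

The proofs use only textbook facts. No result from the cited papers is assumed.

## 2. Proof of Theorem A

The first two lemmas make no assumption on the topology of $\Sigma$.

**Lemma 1.** *Let $B$ be a bilinear form on $\mathbb R^3$, and suppose that*
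$$Q(x,y)=|x|^2+|y|^2-B(x,y)$$
*satisfies $Q(\xi,\xi)<0$ for all $\xi\ne0$. Then $Q|_{\Sigma\times\Sigma}$ has no local minimum with positive value.*

*Proof.* Suppose $(p,q)$ is a local minimum with $Q(p,q)>0$. If $p\in\partial\Sigma$, the derivative of $Q(\cdot,q)$ along the outward conormal $p$ is
$$2|p|^2-B(p,q)=Q(p,q)+1-|q|^2>0,$$
so moving $p$ inward decreases $Q$. Hence $p$, and likewise $q$, lies in $\Sigma^\circ$.

By the singular value decomposition, there are orthonormal bases $v_1,v_2$ of $T_p\Sigma$ and $w_1,w_2$ of $T_q\Sigma$ with $B(v_i,w_j)=b_i\delta_{ij}$ and $b_i\ge0$. Let $z_i(t)$ be the geodesic of $\Sigma\times\Sigma$ starting at $(p,q)$ with velocity $(v_i,w_i)$. Minimality says that $z_1''(0)+z_2''(0)=0$ in $\mathbb R^6$. Therefore
$$0\le (Q\circ z_1)''(0)+(Q\circ z_2)''(0)=2Q(v_1,w_1)+2Q(v_2,w_2),$$
and we may assume $Q(v_1,w_1)\ge0$. Also $Q(v_i,-w_i)=2+b_i>0$. So $Q$ is nonnegative on each of the four vectors
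$$(p,q),\qquad (v_1,w_1),\qquad (v_1,-w_1),\qquad (v_2,-w_2).$$

The last three are linearly independent and mutually $Q$-orthogonal, by the choice of bases. The first is $Q$-orthogonal to them because $(p,q)$ is a critical point. It is therefore outside their span, since $Q(p,q)\ne0$.

Thus $Q\ge0$ on a four-dimensional subspace of $\mathbb R^6$. This subspace contains a nonzero vector of the three-dimensional diagonal $\{(\xi,\xi)\}$, a contradiction. ∎

In particular, $\Sigma$ is connected. Otherwise, for small $\varepsilon>0$, the form $|x-y|^2-\varepsilon\langle x,y\rangle$ would have a positive minimum on the product of two different components.

**Lemma 2** (two-piece property). *For every linear function $h$ on $\mathbb R^3$, the set $\Sigma\cap\{h>0\}$ is connected or empty.*

*Proof.* Suppose it is the disjoint union of nonempty sets $U,V$ that are open in $\Sigma$. We first show that, for some constant $M$,
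$$h(x),\ h(y)\le M|x-y|^2\qquad\text{for all }x\in U,\ y\in V.\tag{1}$$
Since $h$ is bounded, it suffices to consider small $|x-y|$. As $\Sigma$ is compact and embedded, $x$ and $y$ then lie together in one of finitely many disk or half-disk charts. The segment joining them in that chart is a path $\gamma:[0,1]\to\Sigma$ with $|(h\circ\gamma)''|\le M|x-y|^2$, for a uniform $M$.

The function $h\circ\gamma$ is positive at both ends. It is not positive throughout, since $\gamma$ goes from $U$ to $V$. So it has an interior minimum, where its value is nonpositive and its derivative is zero. Taylor's formula at that point gives (1).

Now consider the positive function
$$R(x,y)=\frac{|x-y|^2}{h(x)h(y)}\qquad\text{on }U\times V.$$
By (1), $R\le s$ implies $h(x),h(y)\ge 1/(Ms)$. For $t>0$, the set $U\cap\{h\ge t\}=(\Sigma\setminus V)\cap\{h\ge t\}$ is compact, and similarly for $V$. Hence the sublevel sets of $R$ are compact, and $R$ attains a minimum $m>0$.

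Choose $\varepsilon>0$ so small that
$$R_\varepsilon(x,y)=\frac{|x-y|^2-\varepsilon\langle x,y\rangle-\varepsilon}{h(x)h(y)}$$
differs from $R$ by less than $m/2$ on the compact set $\{R\le2m\}$. The minimum $\lambda$ of $R_\varepsilon$ on this set is positive, and it is attained at a point $(p,q)$ of the open set $\{R<2m\}$. So near $(p,q)$ in $\Sigma\times\Sigma$,
$$Q(x,y):=|x-y|^2-\varepsilon\langle x,y\rangle-\lambda h(x)h(y)\ \ge\ \varepsilon,$$
with equality at $(p,q)$. Since $Q(\xi,\xi)\le-\varepsilon|\xi|^2$, this contradicts Lemma 1. ∎

From now on, $\Sigma$ has genus zero and at least two boundary components. By Jordan–Brouwer separation, it divides the ball into two regions. Let $\nu$ be the unit normal pointing from one into the other.

**Lemma 3.** *The function $\langle x,\nu\rangle$ has no zero on $\Sigma^\circ$.*

*Proof.* Suppose it vanishes at $p\in\Sigma^\circ$. The harmonic function $h=\langle\cdot,\nu(p)\rangle$ on $\Sigma$ then vanishes at $p$, together with its differential. It is not identically zero, because a great circle cannot contain two components of $\partial\Sigma$. Since $\Sigma$ is connected, it follows that $h=\operatorname{Re}z^k$ with $k\ge2$ in a suitable conformal coordinate disk centered at $p$.

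Take radii $I_1,\dots,I_4$ of this disk, with $p$ removed, that bisect four consecutive sectors where $h$ has signs $+,-,+,-$. By Lemma 2, a simple arc in $\{h>0\}$ joins $I_1$ to $I_3$. After shortening it, we may assume it meets them only at its ends. Closing it up through $p$ along $I_1$ and $I_3$ gives a Jordan curve $\Gamma\subset\{h>0\}\cup\{p\}$.

The radii $I_2$ and $I_4$ leave $p$ on opposite sides of $\Gamma$. Since $\Sigma$ has genus zero, $\Gamma$ separates them, by the Jordan curve theorem. But both lie in $\{h<0\}$, which misses $\Gamma$ and is connected by Lemma 2. This is a contradiction. ∎

*Proof of Theorem A.* By Lemma 3, $0\notin\Sigma$, and we may choose $\nu$ so that $\langle x,\nu\rangle>0$ on $\Sigma^\circ$. A ray from the origin therefore crosses $\Sigma^\circ$ transversally, and always from the first region into the second. So it crosses at most once.

Put $r=|x|$ and $c=\langle x,\nu\rangle/r\in[0,1]$. We have shown that $\Pi$ is injective on $\Sigma^\circ$. Its Jacobian is $c/r^2$, and $\Pi(\partial\Sigma)=\partial\Sigma$ has zero area.

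On a minimal surface,
$$\Delta\frac{r^2}{2}=2,\qquad \Delta\log r=\frac{2-2|\nabla r|^2}{r^2}=\frac{2c^2}{r^2}.\tag{2}$$
Both $r^2/2$ and $\log r$ have conormal derivative $1$ on $\partial\Sigma$. The divergence theorem gives
$$|\Sigma|=\frac12|\partial\Sigma|=\int_\Sigma\frac{c^2}{r^2}.\tag{3}$$
Since $c=0$ on $\partial\Sigma$, we have $0<c<1$ at nearby interior points. Hence
$$|\Sigma|=\int_\Sigma\frac{c^2}{r^2}<\int_\Sigma\frac{c}{r^2}=|\Omega|.\qquad∎$$

## 3. Proof of Theorem B

Below, $C$ denotes absolute constants, $d$ is spherical distance, and $t_+=\max(t,0)$. We use $0<\delta<4\pi$ freely.

First, $\Pi$ is injective on all of $\Sigma$, as also observed in [CG, Appendix A]. Indeed, suppose $\Pi(p)=q$ with $p\in\Sigma^\circ$ and $q\in\partial\Sigma$. A small neighborhood of $p$ projects onto a neighborhood of $q$ in $\mathbb S^2$. Points of $\Sigma^\circ$ near $q$ project into the same neighborhood, contradicting injectivity on $\Sigma^\circ$.

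So $\Pi:\Sigma\to\Omega$ is a homeomorphism, and $\Omega$ is a connected domain with smooth boundary $\partial\Omega=\partial\Sigma$. Regard $r$, $c$ and $\nu$ as continuous functions of $\omega\in\Omega$. By (3),
$$\delta=\int_\Omega(1-c)=\frac12\int_\Omega|\nu-\omega|^2.\tag{4}$$

Let $f\ge0$ be $1$-Lipschitz on $(\mathbb S^2,d)$. Apply the divergence theorem on $\Sigma$ to $(f\circ\Pi)\nabla\log r$. Here $\nabla\log r=(\omega-c\nu)/r$, and the Euclidean gradient of $f\circ\Pi$ is $\nabla f/r$, which is orthogonal to $\omega$. Using (2) and changing variables, we obtain
$$\int_{\partial\Omega}f=\int_\Omega\bigl(2cf-\langle\nabla f,\nu-\omega\rangle\bigr).$$
By (4) and Cauchy–Schwarz,
$$\left|\int_{\partial\Omega}f-2\int_\Omega cf\right|\le\sqrt{2\delta\,|\{f>0\}|}.\tag{5}$$

**Step 1: $\Omega$ nearly fills the sphere.** Let $\Gamma_i$ be the boundary curves, let $L_i$ be their lengths, and put $S=\sum L_i^2$. By (3), $L_i\le2|\Sigma|<8\pi$. Set $a=1/1000$ and
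$$f=\max_i\,\bigl(aL_i-d(\cdot,\Gamma_i)\bigr)_+.$$
Then $f\le8\pi a$ and $\int_{\partial\Omega}f\ge aS$. Cutting $\Gamma_i$ into $1/a$ equal arcs shows that its $aL_i$-neighborhood is covered by $1/a$ caps of radius $3aL_i/2$. Hence $|\{f>0\}|\le\frac{9\pi}{4}aS\le8aS$, and (5) gives
$$aS\le128\pi a\cdot aS+4\sqrt{aS\delta}.$$
Since $128\pi a<1/2$, we get $aS\le64\delta$.

Let $D_i\subset\mathbb S^2$ be an open disk of area at most $2\pi$ bounded by $\Gamma_i$. The isoperimetric inequality $L_i^2\ge|D_i|(4\pi-|D_i|)$ gives $|D_i|\le L_i^2/(2\pi)$. Since $\Omega$ lies on one side of each $\Gamma_i$, there are two cases.

- If $\mathbb S^2\setminus\Omega=\bigcup D_i$, then $|\mathbb S^2\setminus\Omega|\le S/(2\pi)$.
- If $\Omega\subset\overline{D_i}$ for some $i$, then $L_i\le2|\Sigma|<2|\Omega|\le L_i^2/\pi$. So $S>\pi^2$, and $|\mathbb S^2\setminus\Omega|\le4\pi<2S$.

In both cases,
$$|\mathbb S^2\setminus\Omega|\le C\delta.\tag{6}$$
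This proves the first estimate, since $4\pi-|\Sigma|=|\mathbb S^2\setminus\Omega|+\delta$.

**Step 2: $\Omega$ contains no large cap.** Let $\rho$ be the maximum of $d(\cdot,\partial\Omega)$ on $\Omega$, attained at $\omega_0$. The function $f=(\rho-d(\cdot,\omega_0))_+$ is supported in $\Omega$ and vanishes on $\partial\Omega$. By (4) and (5),
$$\frac{\rho^3}{C}\le\int_\Omega f\le\int_\Omega cf+\rho\delta\le C\rho\sqrt\delta.$$
Thus $\rho\le C\delta^{1/4}$.

**Step 3: $r$ is close to $1$ on average.** Let
$$W=\{t\omega:\ \omega\in\Omega,\ r(\omega)<t<1\}.$$
Given $y=t\omega\in W$, follow a shortest geodesic from $\omega$ to $\partial\Omega$, where $r=1$. At some point $\omega'$ on the way, $r(\omega')=t$. So $y$ is within distance $\rho$ of the point $t\omega'\in\Sigma$.

A point $x\in\Sigma$ nearest to $y$ is interior, because $|x-y|^2$ has outward conormal derivative $2(1-\langle x,y\rangle)>0$ on $\partial\Sigma$. The first and second derivative tests give $y=x+s\nu(x)$ with $|s|\le\rho$ and $|s\kappa|\le1$, where $\pm\kappa$ are the principal curvatures at $x$. At such points, the map $(x,s)\mapsto x+s\nu(x)$ has Jacobian $1-s^2\kappa^2\in[0,1]$. Therefore $\operatorname{vol}W\le2\rho|\Sigma|$, and
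$$\int_\Omega(1-r^3)=3\operatorname{vol}W\le C\delta^{1/4}.\tag{7}$$

**Step 4: conclusion.** The area element of $\Sigma$ is $J\,d\omega$, where $J=r^2/c\ge r^3$. Since $\int_\Omega(J-1)=-\delta<0$,
$$\int_\Omega|J-1|\le2\int_\Omega(1-J)_+\le2\int_\Omega(1-r^3).$$
We also have $1-r\le1-r^3$. Writing $\int_\Sigma\Phi(x,\nu)=\int_\Omega\Phi(r\omega,\nu)J$ and using (4), (6) and (7), we conclude that
$$\left|\int_\Sigma\Phi(x,\nu)-\int_{\mathbb S^2}\Phi(\omega,\omega)\right|\le\int_\Omega\bigl(|J-1|+(1-r)+|\nu-\omega|\bigr)+|\mathbb S^2\setminus\Omega|\le C\delta^{1/4}.$$

Lipschitz functions are uniformly dense in the continuous functions, and $|\Sigma|<4\pi$. So along a sequence with $\delta\to0$, the left side tends to zero for every continuous $\Phi$. Taking $\Phi$ even in $\nu$ gives convergence as varifolds. Taking $\Phi(x,\nu)=\langle X(x),\nu\rangle$, for smooth vector fields $X$, gives convergence as currents. ∎
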